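\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Blow up profiles without quantization]{Mean field vortex flows with a singular source: a short proof of the profile estimates without quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their study of the Onsager model with a fixed point vortex, Bartolucci, Cosentino and Wu described the blow up profiles of a perturbed singular Liouville equation whose mass is not quantized. We give a short proof of their theorem, based on the Pohozaev identity and on a mean value inequality for subsolutions. A single estimate covers the three asymptotic regimes, and one of the three turns out to be empty. We also prove their existence theorem for entropy maximizers without any blow up analysis.
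\end{abstract}

\maketitle

\section{Introduction}

Onsager (\cite{On}) explained the large vortices of two dimensional turbulence as equilibrium states at negative temperature, and a rigorous mean field theory of these states was developed in \cite{CLMP}. Bartolucci, Cosentino and Wu (\cite{BCW1}) added to the model a fixed vortex of strength $\sg$ at the origin. Once this vortex is smoothed at a scale $\epsilon_n\to0^+$, the vorticity may concentrate on it with a mass that is not quantized. Our aim is a short proof of their main result, which describes the corresponding profiles (\cite[Theorem 3.3]{BCW1}).

Let $h_n(x)=(\epsilon_n^2+|x|^2)^{1/2}$, and let $v_n\in C^2(B_1)\cap C^0(\overline B_1)$ satisfy
\begin{equation}\label{eq}
-\Delta v_n=f_n:=h_n^{2\al_n}K_ne^{v_n}\ \text{ in }B_1,\qquad \int_{B_1}h_n^{2\al_n}e^{v_n}\le C,
\end{equation}
where
\begin{gather}
\lm_n:=\int_{B_1}f_n\to\lm_\infty>0,\qquad \al_n:=\frac{\sg\lm_n}{4\pi}\to\al:=\frac{\sg\lm_\infty}{4\pi},\label{lm}\\
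K_n\ge0,\qquad K_n\to K\ \text{ in }C^0(\overline B_1)\text{ and in }C^1_{\rm loc}(B_1).\label{K}
\end{gather}
We assume that the origin is the only blow up point and that the boundary oscillation is bounded:
\begin{equation}\label{bu}
\begin{gathered}
v_n(x_n)=\max_{\overline B_1}v_n\to+\infty,\qquad \max_{\overline B_1\setminus B_r}v_n\le C_r\quad(0<r<1),\\
\max_{\partial B_1}v_n-\min_{\partial B_1}v_n\le C.
\end{gathered}
\end{equation}
These are the hypotheses of \cite{BCW1}. They imply $x_n\to0$. Put
\[
\delta_n^{2(1+\al_n)}=e^{-v_n(x_n)},\qquad t_n=\max\{\delta_n,|x_n|\}.
\]
Along a subsequence, one of the following holds:
\begin{itemize}
\item[(I)] $\epsilon_n/t_n\to+\infty$;
\item[(II)] $\epsilon_n/t_n\le C$ and $|x_n|/\delta_n\to+\infty$;
\item[(III)] $\epsilon_n/t_n\le C$ and $|x_n|/\delta_n\le C$.
\end{itemize}
We treat the three cases together by means of the lengths
\begin{equation}\label{mu}
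\ell_n=\max\{\epsilon_n,|x_n|,\delta_n\},\qquad \mu_n=\delta_n^{1+\al_n}\ell_n^{-\al_n}.
\end{equation}

\begin{theorem}[Profiles]\label{main}
Assume \eqref{eq}--\eqref{bu}, $\sg>0$ and $\lm_\infty<\frac{4\pi}{\sg}$. Then $\sg<\frac12$, $K(0)>0$ and, uniformly in $B_1$,
\begin{equation}\label{profile}
v_n(x)=v_n(x_n)-\frac{\lm_n}{2\pi}\log\Big(1+\frac{|x-x_n|}{\mu_n}\Big)+O(1).
\end{equation}

{\rm (a)} In cases {\rm (I)} and {\rm (II)} we have $\lm_\infty=8\pi$ and, uniformly in $B_1$,
\begin{equation}\label{fast}
v_n(x)=\log\frac{e^{v_n(x_n)}}{\Big(1+\gamma_n\theta_n^{2(1+\al_n)}s_n^{-\frac{\lm_n}{4\pi}}|x-x_n|^{\frac{\lm_n}{4\pi}}\Big)^2}+O(1).
\end{equation}
Here $s_n=\epsilon_n$ in case {\rm (I)}, $s_n=|x_n|$ in case {\rm (II)}, $\theta_n=s_n/\delta_n\to+\infty$ and $8\gamma_n=(h_n(x_n)/s_n)^{2\al_n}K_n(x_n)$.

{\rm (b)} In case {\rm (III)} we have $\lm_\infty\in(8\pi,\frac{8\pi}{1-2\sg}]$ if $\sg<\frac14$, and $\lm_\infty\in(8\pi,\frac{4\pi}{\sg})$ if $\sg\ge\frac14$. Along a subsequence $\epsilon_n/\delta_n\to\epsilon_0\ge0$ and, for each fixed $R\ge1$,
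\begin{equation}\label{slow}
v_n(\delta_ny)=v_n(x_n)+O(1)+
\begin{cases}\widetilde w(y),&|y|\le R,\\ -\frac{\lm_n}{2\pi}\log|y|,&R\le|y|<\delta_n^{-1},\end{cases}
\end{equation}
where $\widetilde w$ is the unique solution of
\begin{equation}\label{planar}
\begin{gathered}
-\Delta\widetilde w=\widetilde Ve^{\widetilde w}\ \text{ in }\R^2,\qquad \widetilde V(y)=K(0)(\epsilon_0^2+|y|^2)^{\al},\\
\int_{\R^2}\widetilde Ve^{\widetilde w}=\lm_\infty,\qquad\max_{\R^2}\widetilde w=0.
\end{gathered}
\end{equation}

{\rm (c)} Case {\rm (II)} does not occur.
\end{theorem}

Parts (a) and (b) are \cite[Theorem 3.3]{BCW1}. Formula \eqref{profile} and part (c) are by-products of our argument. On the way we also prove the theorem on concentration without quantization, \cite[Theorem 2.5]{BCW1}, for both signs of $\sg$.

The proof in \cite{BCW1} handles the three regimes one by one. It uses a minimal mass lemma, the quantization results and pointwise estimates of \cite{LS,Li}, further rescalings to rule out a second bubble, and the ``sup+Cinf'' inequality of the companion paper \cite{BCW0} to show that no mass lies outside the bubble. The borderline case $\al=1$ is studied in \cite{BCW2}, by refined Pohozaev identities and new Harnack inequalities. See also \cite{EL} for recent profile estimates with a weight bounded away from zero.

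Our argument rests on the fact that $\log h_n$ is subharmonic. The weight can therefore be absorbed into the unknown, which becomes a subsolution of the Liouville equation whatever the relative sizes of $\epsilon_n$, $|x_n|$ and $\delta_n$. Such a subsolution satisfies a mean value inequality on each disk of mass less than $8\pi$. Since $\al<1$, we can fix a number $\Lambda$ with
\[
\tfrac12\lm_\infty\le4\pi(1+\al)<\Lambda<8\pi,
\]
where the first inequality comes from the Pohozaev identity. A first use of the mean value inequality shows that a disk of radius $O(\mu_n)$ about $x_n$ has mass greater than $\Lambda$. Its complement then has mass less than $\Lambda$, so the inequality applies there too and gives the decay of $f_n$ directly. None of the tools listed above for the proof in \cite{BCW1} is needed.

\begin{remark}\rm
The mean value inequality is due to Suzuki (\cite{Su}), and we include its proof. Related isoperimetric arguments underlie the ``sup+inf'' inequalities of \cite{Sh,CL}. The symmetrized form of the Pohozaev identity follows the method of \cite{OS}, and the uses of Jensen's inequality and Fatou's lemma in section \ref{sec2} go back to \cite{BM,BT}. The passage from decay to sharp estimates, through the Green formula and the Pohozaev identity, is an idea of \cite{BCLT}. As in \cite{BCW1}, the uniqueness for \eqref{planar} is quoted from the literature (see section \ref{known}). It plays no role in the estimates.
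\end{remark}

The existence theorem which motivates \eqref{eq} also has a short proof. Let $\Omega\ni0$ be a bounded piecewise $C^2$ domain with $|\Omega|=1$ and Dirichlet Green function $G_\Omega$. Let $\mathcal P$ be the set of probability densities on $\Omega$ with $I(\rho):=\int_\Omega\rho\log\rho<+\infty$, so that $-I$ is the entropy. Put $G_\infty=G_\Omega(\cdot,0)$ and $G_n=-\frac1{2\pi}\log h_n+R_n$, with $R_n$ harmonic and $G_n=0$ on $\partial\Omega$. For $n\le\infty$ define
\[
G[\rho]=\int_\Omega G_\Omega(\cdot,y)\rho(y)\,dy,\qquad \Phi_n[\rho]=G[\rho]-\sg G_n,
\]
\[
\mathcal E(\rho)=\frac12\int_\Omega\rho\,G[\rho],\qquad \mathcal H_n(\rho)=\mathcal E(\rho)-\sg\int_\Omega\rho\,G_n .
\]

\begin{theorem}[{\cite[Theorem 1.4]{BCW1}}]\label{mvp}
Let $\sg\in\R$ and $E\ge E_0:=\mathcal H_\infty(1)$. The entropy has a maximizer $\rho$ on $\{\rho\in\mathcal P:\mathcal H_\infty(\rho)=E\}$ which satisfies
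\begin{equation}\label{mfe}
\rho=\frac{e^{\lm\Phi_\infty[\rho]}}{\int_\Omega e^{\lm\Phi_\infty[\rho]}}
\end{equation}
for some $\lm\ge0$, with $\lm<\frac{4\pi}{|\sg|}$ if $\sg<0$. If $E>E_0$, then $\rho$ is the limit in $L^p(\Omega)$, for some $p>1$, of a subsequence of maximizers on $\{\mathcal H_n=E\}$. These satisfy \eqref{mfe} with $\Phi_n$ in place of $\Phi_\infty$ and with multipliers $\lm_n\to\lm$.
\end{theorem}

Section \ref{sec2} proves concentration and finds the range of the mass. Section \ref{sec3} proves Theorem \ref{main}. Section \ref{sec4}, which is independent of the others, proves Theorem \ref{mvp}. The Appendix contains the proof of the mean value inequality.

Constants never depend on $n$, which is always taken large. We write $a\asymp b$ if $a/b$ lies between two positive constants.

\section{Blow up analysis: a Pohozaev inequality and the range of the mass}\label{sec2}

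Assume \eqref{eq}--\eqref{bu}. Let $m_n=\min_{\partial B_1}v_n\le C$ and define the harmonic function $\phi_n$ by
\begin{equation}\label{green}
v_n(x)=m_n+\phi_n(x)+\frac1{2\pi}\int_{B_1}\log\frac{2}{|x-y|}\,f_n(y)\,dy .
\end{equation}
The kernel is nonnegative. Since $f_n$ is bounded in $L^1(B_1)$ and in each $L^\infty(B_1\setminus B_r)$, the integral is uniformly bounded away from the origin. By \eqref{bu}, $\phi_n$ is then uniformly bounded on $\partial B_1$. Hence $|\phi_n|\le C$ in $B_1$, $|\nabla\phi_n|\le C$ in $B_{1/2}$, and
\begin{equation}\label{outer}
v_n=m_n+O(1)\quad\text{in }B_1\setminus B_r,\text{ for each }r\in(0,1).
\end{equation}

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$.

\begin{lemma}[A Pohozaev inequality]\label{poh}
Suppose that $K>0$ on $\overline B_{r_0}$, with $r_0\le\frac12$. For $B_{2d}(p)\subset B_{r_0}$ put $X(x)=(x-p)\chi(\frac{x-p}{d})$ and $M=\int_{B_d(p)}f_n$. Then
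\[
\Big|M(M-8\pi)-8\pi\al_n\int_{B_1}\frac{X\cdot x}{h_n^2}f_n\Big|\le\frac Cd\int_{B_{2d}(p)}|x-p|\,f_n,
\]
with $C$ independent of $p$ and $d$.
\end{lemma}

\begin{proof}
Expand $\int\operatorname{div}(f_nX)=0$, compute $\nabla v_n$ from \eqref{green}, and symmetrize the double integral. This gives
\[
\frac1{4\pi}\iint k(x,y)f_n(x)f_n(y)=\int\Big(\operatorname{div}X+2\al_n\frac{X\cdot x}{h_n^2}+X\cdot\nabla(\log K_n+\phi_n)\Big)f_n,
\]
where $k(x,y)=(X(x)-X(y))\cdot(x-y)/|x-y|^2$. Let $\mathbf 1$ be the indicator of $B_d(p)$. Let $\omega(x)=|x-p|/d$ in $B_{2d}(p)$ and $\omega=0$ elsewhere. Then
\[
|X|+|\operatorname{div}X-2\cdot\mathbf 1|\le C\omega,\qquad |k(x,y)-\mathbf 1(x)\mathbf 1(y)|\le C(\omega(x)+\omega(y)).
\]
The first bound is immediate. In the second, the left side vanishes if both points lie in $B_d(p)$ or both lie outside $B_{2d}(p)$. If one point lies in the annulus between these sets, we use $|k|\le\|DX\|_\infty\le C$ and the fact that $\omega\ge1$ there. If $x\in B_d(p)$ and $y\notin B_{2d}(p)$, then $|k|\le|x-p|/d$, and symmetrically. Inserting the two bounds in the identity proves the lemma.
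\end{proof}

\begin{theorem}[Concentration without quantization]\label{conc}
Assume \eqref{eq}--\eqref{bu} and $-1<\al\le1$. Then $K(0)>0$, $v_n\to-\infty$ uniformly away from the origin, $f_n\rightharpoonup\lm_\infty\delta_{p=0}$ in the sense of measures, and
\begin{equation}\label{mass}
\lm_n(\lm_n-8\pi)=8\pi\al_n\int_{B_1}\frac{|x|^2}{h_n^2}f_n+o(1).
\end{equation}
In particular $\lm_\infty$ lies between $8\pi$ and $8\pi(1+\al)=8\pi+2\sg\lm_\infty$. Thus $\frac{8\pi}{1+2|\sg|}\le\lm_\infty\le8\pi$ if $\sg<0$. If $\sg>0$, then $\sg\le\frac12$ and $8\pi\le\lm_\infty\le\min\{\frac{8\pi}{1-2\sg},\frac{4\pi}{\sg}\}$.
\end{theorem}

\begin{proof}
It suffices to argue along subsequences, so let $f_n\rightharpoonup\eta$ and $\beta=\eta(\{0\})$.

Suppose that $\beta=0$. Given $q>1$, choose $r$ with $\int_{B_{2r}}f_n\le2\pi/q$ for large $n$. By \eqref{green} and Jensen's inequality, $e^{qv_n(x)}\le C\int|x-y|^{-1}d\nu_n(y)$ in $B_r$, for some probability measures $\nu_n$. So $e^{v_n}$ is bounded in $L^q(B_1)$ for every $q$. As $\al>-1$, $f_n$ is bounded in $L^s(B_1)$ for some $s>1$. Then \eqref{green} gives $v_n\le C$, against \eqref{bu}. Hence $\beta>0$. The integral bound in \eqref{eq} gives $\beta\le CK(0)$, so $K(0)>0$.

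Apply Lemma \ref{poh} with $p=0$, in which case $0\le X\cdot x/h_n^2\le1$. Let $n\to\infty$ and then $d\to0$. The right side has upper limit in $n$ at most $C\eta(\overline B_{2d}\setminus\{0\})$, which tends to zero with $d$. We find that $\beta(\beta-8\pi)$ lies between $0$ and $8\pi\al\beta$. Therefore
\[
\beta\ge8\pi\min\{1,1+\al\}\ge4\pi(1+\al).
\]

If $m_n\ge-C$ along a subsequence, then \eqref{green} gives $\liminf v_n(x)\ge-\frac\beta{2\pi}\log|x|-C$ for $x\ne0$. By \eqref{eq} and Fatou's lemma, $|x|^{2\al-\beta/2\pi}$ would be integrable in $B_1$, although its exponent is at most $-2$. So $m_n\to-\infty$, and \eqref{outer} gives the concentration. Finally \eqref{mass} follows from Lemma \ref{poh} with $p=0$ and $d$ fixed.
\end{proof}

\section{Blow up analysis: one profile estimate for all regimes}\label{sec3}

The following inequality is proved in the Appendix.

\begin{lemma}[Mean value inequality, \cite{Su}]\label{mv}
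Let $B$ be a disk centered at $y$. If $w\in C^2(\overline B)$ satisfies $-\Delta w\le e^w$ and $M:=\int_Be^w<8\pi$, then
\[
w(y)\le\fint_{\partial B}w+2\log\frac{8\pi}{8\pi-M}.
\]
\end{lemma}

In this section we assume the hypotheses of Theorem \ref{main}, so that $0<\al<1$. By Theorem \ref{conc}, $K(0)>0$ and $8\pi\le\lm_\infty\le8\pi(1+\al)$. In particular $\sg<\frac12$. For $x=x_n+\mu_ny\in B_1$ put
\[
u_n(y)=v_n(x)-v_n(x_n)\le0,\qquad W_n(y)=\Big(\frac{h_n(x)}{\ell_n}\Big)^{2\al_n},\qquad g_n(y)=\mu_n^2f_n(x),
\]
and extend $g_n$ by zero. By \eqref{mu}, and because $\mu_n\le\ell_n$,
\begin{equation}\label{scaled}
-\Delta u_n=g_n=K_n(x)W_ne^{u_n},\qquad W_n(y)\le(2+|y|)^{2\al_n},\qquad\int_{\R^2}g_n=\lm_n .
\end{equation}
Subtracting \eqref{green} at $x_n$ from \eqref{green} at $x$, we get, uniformly in $y$,
\begin{equation}\label{green2}
u_n(y)=\frac1{2\pi}\int_{\R^2}\log\frac{|z|}{|y-z|}\,g_n(z)\,dz+O(1).
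\end{equation}

\begin{proposition}[Decay]\label{decay}
There is $\tau\in(0,1)$ such that $g_n(y)\le C(1+|y|)^{-2-\tau}$ in $\R^2$.
\end{proposition}

\begin{proof}
Fix $\Lambda$ and $\kappa>1$ with $4\pi(1+\al)<\Lambda<\kappa\Lambda<8\pi$. Then $\lm_n<2\Lambda$. Let $b=\sqrt\kappa\,K(0)$, and fix $r\in(0,\frac14)$ so small that $K_n\le b\le\kappa K_n$ in $B_{2r}(x_n)$. Since $\Delta\log h_n=2\epsilon_n^2h_n^{-4}\ge0$, the function $w_n=u_n+\log(bW_n)$ satisfies
\[
-\Delta w_n\le g_n\le e^{w_n}\le\kappa g_n\quad\text{in }B_{2r/\mu_n}.
\]
By Lemma \ref{mv} there is $C_0$ such that, for every disk $B=B_d(y)\Subset B_{2r/\mu_n}$,
\begin{equation}\label{key}
\int_Bg_n\le\Lambda\quad\Longrightarrow\quad w_n(y)\le\fint_{\partial B}w_n+C_0 .
\end{equation}

\emph{Step 1: there is a fixed $R\ge1$ with $\int_{B_R}g_n>\Lambda$.}
We have $u_n\le0=u_n(0)$, and $|\Delta u_n|\le C$ in $B_2$ by \eqref{scaled}. So $u_n\ge-C$ on $\overline B_1$ by the Harnack inequality. Choose a unit vector $e_n$ with $|x_n+\mu_ne_n|=|x_n|+\mu_n$. Then
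\[
h_n(x_n+\mu_ne_n)\ge\max\{\epsilon_n,|x_n|,\mu_n\}=\ell_n,
\]
because $\mu_n=\delta_n$ whenever $\ell_n=\delta_n$. Hence $W_n(e_n)\ge1$ and $e^{w_n(e_n)}\ge c>0$.

Fix $T>0$ and suppose that $\int_{B_T(e_n)}g_n\le\Lambda$. By \eqref{key} and Jensen's inequality, $c\le e^{C_0}\fint_{\partial B_d(e_n)}e^{w_n}$ for all $d\le T$. Multiplying by $2\pi d$ and integrating in $d$, we get $c\pi T^2\le e^{C_0}\kappa\Lambda$. Choose $T$ for which this fails, and put $R=T+1$.

\emph{Step 2: the decay.}
Let $2R\le|y|\le r/\mu_n$ and $B=B_{|y|/2}(y)$. This disk is disjoint from $B_R$, so $\int_Bg_n\le\lm_n-\Lambda<\Lambda$ and \eqref{key} applies. The mean of $\log|\cdot-z|$ over $\partial B$ is $\log\max\{|y-z|,|y|/2\}$. The quotient
\[
\frac{|z|}{\max\{|y-z|,|y|/2\}}
\]
is at most $3$ for all $z$, and at most $2R/|y|\le1$ for $z\in B_R$. Averaging \eqref{green2} and using Step 1, we obtain
\[
\fint_{\partial B}u_n\le-\frac\Lambda{2\pi}\log|y|+C .
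\]
By \eqref{key} and the bound on $W_n$ in \eqref{scaled},
\[
g_n(y)\le e^{w_n(y)}\le C|y|^{2\al_n-\frac\Lambda{2\pi}}\le C|y|^{-2-\tau},
\]
for any fixed $\tau\in(0,1)$ smaller than $\frac\Lambda{2\pi}-2(1+\al)$.

For $|y|\le2R$ the claim follows from \eqref{scaled}. For $r/\mu_n\le|y|\le2/\mu_n$, \eqref{outer} shows that $g_n(y)$ is at most a constant times any value of $g_n$ on the circle $|y|=r/\mu_n$. For larger $|y|$ we have $g_n=0$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
By \eqref{green2},
\[
u_n(y)+\frac{\lm_n}{2\pi}\log(1+|y|)=\frac1{2\pi}\int_{\R^2}\log\frac{|z|(1+|y|)}{|y-z|}\,g_n(z)\,dz+O(1).
\]
Since $|y-z|\le(1+|y|)(1+|z|)$ and $1+|y|\le(1+|y-z|)(1+|z|)$, the logarithm in the integral has modulus at most
\[
\big|\log|z|\big|+\log(1+|z|)+\log\big(1+|y-z|^{-1}\big).
\]
By Proposition \ref{decay} the integral is bounded uniformly in $y$. This proves \eqref{profile}.

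\medskip
\noindent CASES (I) and (II). Here $s_n\asymp\ell_n$, $h_n(x_n)\ge\ell_n$ and
\[
L_n:=\ell_n/\mu_n=(\ell_n/\delta_n)^{1+\al_n}\to+\infty .
\]
Apply Lemma \ref{poh} with $p=x_n$ and $d=\ell_n/4$. As $h_n$ is $1$-Lipschitz, we have $h_n\ge2d$ in $B_{2d}(x_n)$, so $|X\cdot x|/h_n^2\le|x-x_n|/d$ there. With Proposition \ref{decay} this gives
\[
|M(M-8\pi)|+|\lm_n-M|\le C\int_{\R^2}\min\Big\{1,\frac{|y|}{L_n}\Big\}g_n\le CL_n^{-\tau}.
\]
Thus $\lm_n=8\pi+O(L_n^{-\tau})$. In particular $\lm_\infty=8\pi$ and $L_n^{2-\lm_n/4\pi}\to1$. Since $\gamma_n\asymp1$ and $\theta_n^{2(1+\al_n)}\asymp L_n^2$, it follows that
\[
\gamma_n\theta_n^{2(1+\al_n)}s_n^{-\frac{\lm_n}{4\pi}}\asymp L_n^{2-\frac{\lm_n}{4\pi}}\mu_n^{-\frac{\lm_n}{4\pi}}\asymp\mu_n^{-\frac{\lm_n}{4\pi}} .
\]
Also $1+t^a\asymp(1+t)^a$ for $t\ge0$ and $1\le a\le3$. Hence \eqref{fast} follows from \eqref{profile}, and (a) is proved.

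Since $\lm_\infty=8\pi$ and $\al>0$, \eqref{mass} gives $\int_{B_1}|x|^2h_n^{-2}f_n\to0$. In case (II), however, $|x|^2h_n^{-2}\ge c>0$ on $B_{|x_n|/2}(x_n)$. This disk has mass $8\pi+o(1)$, by Proposition \ref{decay} and $|x_n|/\mu_n\to+\infty$. The contradiction proves (c).

\medskip
\noindent CASE (III). Here $\mu_n\asymp\ell_n\asymp\delta_n$. Along a subsequence, $\epsilon_n/\delta_n\to\epsilon_0$ and $x_n/\delta_n\to y_0$. By \eqref{profile},
\begin{equation}\label{wt}
\widetilde w_n(y):=v_n(\delta_ny)-v_n(x_n)=-\frac{\lm_n}{2\pi}\log(1+|y|)+O(1),\qquad|y|<\delta_n^{-1}.
\end{equation}
Moreover, by Proposition \ref{decay},
\[
-\Delta\widetilde w_n=\Big(\frac{\epsilon_n^2}{\delta_n^2}+|y|^2\Big)^{\al_n}K_n(\delta_ny)e^{\widetilde w_n}\le C(1+|y|)^{-2-\tau}.
\]
By elliptic estimates a subsequence converges in $C^2_{\rm loc}(\R^2)$ to some $\widetilde w\le\widetilde w(y_0)=0$. By dominated convergence, $\widetilde w$ solves \eqref{planar} and \eqref{mass} becomes
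\[
\lm_\infty(\lm_\infty-8\pi)=8\pi\al\int_{\R^2}\frac{|y|^2}{\epsilon_0^2+|y|^2}\widetilde Ve^{\widetilde w}>0 .
\]
So $\lm_\infty>8\pi$. The upper bounds for $\lm_\infty$ come from Theorem \ref{conc} and the hypothesis, and \eqref{slow} follows from \eqref{wt}. With the uniqueness recalled in section \ref{known}, this proves (b).
\end{proof}

\section{Entropy maximizers: the Microcanonical Variational Principle}\label{sec4}

All integrals in this section are over $\Omega$. By the maximum principle $0\le G_n\le G_\infty+o(1)$, and $G_n\to G_\infty$ uniformly away from the origin. Young's inequality $ab\le e^a+b\log b$ gives
\begin{equation}\label{young}
0\le G[\rho]\le C+I(\rho)\quad\text{everywhere in }\Omega .
\end{equation}
In particular $\rho G_\infty\in L^1$, and $\mathcal H_n(\rho)\to\mathcal H_\infty(\rho)$ for each $\rho\in\mathcal P$. We use the standard facts that the sets $\{\rho\in\mathcal P:I(\rho)\le C\}$ are weakly compact in $L^1$ and that $\mathcal E$ is weakly continuous on them (\cite{CLMP}). Since $\mathcal E$ is convex,
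\begin{equation}\label{convex}
\mathcal H_n(\rho')\ge\mathcal H_n(\rho)+\int(\rho'-\rho)\Phi_n[\rho],\qquad n\le\infty .
\end{equation}
This allows us to linearize the energy constraint, as in the numerical scheme of \cite{TW}.

\begin{lemma}\label{up}
For each $\rho\in\mathcal P$ there is a bounded $\hat\rho\in\mathcal P$ with $\int(\hat\rho-\rho)\Phi_\infty[\rho]>0$.
\end{lemma}

\begin{proof}
Otherwise $\Phi=\Phi_\infty[\rho]$ satisfies $\operatorname{ess\,sup}\Phi\le\int\rho\Phi$, so it is a.e.\ constant on $\{\rho>0\}$. The potential of an $L\log L$ density is locally in $W^{2,1}$ (\cite{CZ}), so $\Phi\in W^{2,1}_{\rm loc}(\Omega\setminus\{0\})$. Therefore $\rho=-\Delta\Phi$ vanishes a.e.\ on each level set of $\Phi$, a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{mvp}]
If $E=E_0$, take $\rho\equiv1$ and $\lm=0$. This density is the unique minimizer of $I$, so it is also the regularized maximizer at the energies $\mathcal H_n(1)\to E_0$.

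Let $E>E_0$. The uniform density $\bar\rho$ on a small disk about a point other than the origin has $\mathcal H_\infty(\bar\rho)>E$. So $\mathcal H_n(1)<E<\mathcal H_n(\bar\rho)$ for large $n$. As $G_n$ is bounded, $I$ has a minimizer $\rho_n$ on $\{\mathcal H_n\ge E\}$, and $0\le I(\rho_n)\le I(\bar\rho)$. We have $\mathcal H_n(\rho_n)=E$, because $I$ decreases strictly along the segment from $\rho_n$ to $1$. Along a subsequence, $\rho_n\rightharpoonup\rho\in\mathcal P$ weakly in $L^1$. Write $\Phi_n=\Phi_n[\rho_n]$ and $a_n=\int\rho_n\Phi_n=E+\mathcal E(\rho_n)$. By \eqref{young}, $a_n$ is bounded.

We claim that, for some bounded $\hat\rho\in\mathcal P$ and some $c>0$,
\begin{equation}\label{gap}
\int\hat\rho\,\Phi_n\ge a_n+c .
\end{equation}
For bounded $\hat\rho$ the left side tends to $\int\hat\rho\,\Phi_\infty[\rho]$. If $\sg<0$, this limit is as large as we wish when $\hat\rho$ is concentrated near the origin. If $\sg\ge0$, then $\liminf\int\rho_nG_n\ge\int\rho\,G_\infty$ gives $\limsup a_n\le\int\rho\,\Phi_\infty[\rho]$, and Lemma \ref{up} applies. This proves \eqref{gap}.

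By \eqref{convex} with $\rho'=1$ and by \eqref{gap}, we have $\int\Phi_n<a_n<\operatorname{ess\,sup}\Phi_n$. So, by continuity, there is $\lm_n>0$ such that the probability density $\rho_n^*=e^{\lm_n\Phi_n}/Z_n$ satisfies $\int\rho_n^*\Phi_n=a_n$. For all $\rho'\in\mathcal P$,
\[
I(\rho')-I(\rho_n^*)=\lm_n\Big(\int\rho'\Phi_n-a_n\Big)+\int\rho'\log\frac{\rho'}{\rho_n^*},
\]
and the last integral is positive unless $\rho'=\rho_n^*$. By \eqref{convex}, $\mathcal H_n(\rho_n^*)\ge E$, whence $I(\rho_n)\le I(\rho_n^*)$. The choice $\rho'=\rho_n$ now gives $\rho_n=\rho_n^*$. The choice $\rho'=\hat\rho$ gives $c\lm_n\le I(\hat\rho)$.

Thus $\lm_n$ and $\log Z_n=\lm_na_n-I(\rho_n)$ are bounded. We may assume that both converge, with $\lm_n\to\lm$. By \eqref{young}, $\rho_n\asymp h_n^{\sg\lm_n/2\pi}$. By Fatou's lemma $|x|^{\sg\lm/2\pi}$ is integrable, that is, $\sg\lm>-4\pi$. It follows that $\rho_n\le C|x|^{-s}$ for some $s<2$. Hence $\rho_n\rightharpoonup\rho$ weakly in some $L^p$ with $p>1$, and $G[\rho_n]\to G[\rho]$ pointwise. By dominated convergence, $\rho_n\to\rho$ in $L^p$, \eqref{mfe} holds and $\mathcal H_\infty(\rho)=E$.

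Finally let $\rho'\in\mathcal P$ have $\mathcal H_\infty(\rho')=E$, and let $\hat\rho'$ be given by Lemma \ref{up} for $\rho'$. For $0<t<1$, the density $\rho^t=(1-t)\rho'+t\hat\rho'$ has $\mathcal H_\infty(\rho^t)>E$ by \eqref{convex}. So $\mathcal H_n(\rho^t)>E$ for large $n$, and
\[
I(\rho)\le\liminf I(\rho_n)\le I(\rho^t)\le(1-t)I(\rho')+tI(\hat\rho').
\]
Letting $t\to0$ gives $I(\rho)\le I(\rho')$.
\end{proof}

\section{Appendix}

\subsection{Uniqueness for the planar problem}\label{known}
Given $\al\in(0,1)$, $K(0)>0$, $\epsilon_0\ge0$ and $\lm_\infty<16\pi$, problem \eqref{planar} has at most one solution, and that solution is radial. See \cite{PT} for $\epsilon_0=0$ and \cite{Lin,GM} for $\epsilon_0>0$. We use this only for the word ``unique'' in Theorem \ref{main}(b).

\subsection{Proof of Lemma \ref{mv}}
We follow the classical level set argument (see \cite{Su}). It relies on Carleman's form of the isoperimetric inequality (\cite{Ca,BR}): if $q$ is continuous and subharmonic near the closure of a bounded simply connected $C^2$ domain $D$, then
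\[
\Big(\int_{\partial D}e^{q/2}\Big)^2\ge4\pi\int_De^q .
\]
Let $u$ solve $-\Delta u=e^w$ in $B$, with $u=0$ on $\partial B$. Then $q=w-u$ is subharmonic, so $w(y)\le\fint_{\partial B}w+\max u$. Put
\[
m(t)=\int_{\{u>t\}}e^w,\qquad a(t)=\int_{\{u>t\}}e^q .
\]
By Sard's theorem almost every $t\in(0,\max u)$ is a regular value. The components of $\{u>t\}$ are simply connected because $u$ is superharmonic. For regular $t$, the coarea formula and the Cauchy--Schwarz and Carleman inequalities give
\[
-m(t)m'(t)=\int_{\{u=t\}}|\nabla u|\int_{\{u=t\}}\frac{e^{t+q}}{|\nabla u|}\ge e^t\Big(\int_{\{u=t\}}e^{q/2}\Big)^2\ge4\pi e^ta(t).
\]
Since $m$ is nonincreasing, integration and Fubini's theorem yield
\[
\tfrac12m(t)^2\ge4\pi\int_t^\infty e^sa(s)\,ds=4\pi\big(m(t)-e^ta(t)\big).
\]
The two inequalities together give $-m'\ge\frac12(8\pi-m)$ a.e.\ in $(0,\max u)$. So the nondecreasing function $\log(8\pi-m)$ has derivative at least $\frac12$ a.e.\ there. As $m(0)=M$, we conclude that $\max u\le2\log\frac{8\pi}{8\pi-M}$. \qed

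\end{document}
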